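\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathtt Q}
\newcommand{\Zl}{\mathcal Z^{\le}}
\newcommand{\Zg}{\mathcal Z^{>}}
\newcommand{\done}{\hfill\rule{.1in}{.1in}}

\begin{document}

\begin{center}
{\LARGE Short Proofs for Unified Gross Substitutes}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.~~}
We give short, self-contained proofs of two theorems of Galichon, Samuelson and Vernet. The first says that a correspondence with \emph{unified gross substitutes} has a totally isotone inverse exactly when it is \emph{nonreversing}. We reduce its proof to the sign of one vector. The second says that a convex function is submodular exactly when its subdifferential has unified gross substitutes. We replace its five supporting lemmas by one observation: after a linear function is subtracted, the meet of two price vectors solves a minimization problem, whose Kuhn--Tucker multiplier yields the required supply vector.

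\section{Introduction}

This paper simplifies the proofs underlying the monotone comparative statics of Galichon, Samuelson and Vernet \cite{GSV22}, abbreviated as GSV. Their theory concerns a correspondence $\Q$ from prices to quantities. Their Theorem 1, the main result, shows that under unified gross substitutes, nonreversingness is equivalent to a strong form of inverse isotonicity. Their Theorem 3, which has the longest proof in the paper, shows that a competitive firm's supply meets these conditions exactly when its indirect profit function is submodular. We prove both theorems at full strength.

The gains in the two cases differ in size. GSV's proof of their Theorem 1 is already brief. We express the hypotheses through one \emph{transfer vector}, which removes the case analysis from the proof and treats the meet and the join together. The result is a shorter form of their argument, and we do not claim a different mechanism.

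The substantial simplification concerns their Theorem 3. GSV pass through directional derivatives, support functions of downward closures, and a differential characterization of submodularity. We need none of these. One direction takes two applications of submodularity and the first-order condition for a minimum on an orthant. The other compares slopes along two parallel segments. The only outside result on which the proof depends is that a real-valued convex function on $\R^N$ has a subgradient at every point.

Section \ref{sec:connections} identifies the steps we take from earlier work.%
\footnote{Theorem numbers and comparisons refer to the 2022 text \cite{GSV22}. A revision appeared as \cite{GSV25}, and we have not compared our proofs with those printed there. We know of no shorter proof of either theorem.}

\section{Theory}

Let $P,Q\subseteq\R^N$ and let $\Q:P\rightrightarrows Q$ be a correspondence. Vectors are ordered coordinatewise, $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum, and $x^+=x\vee0$. The definitions in this section and the following standing assumption are GSV's.

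\begin{assumption}
The set $P$ is closed under $\wedge$ and $\vee$.
\end{assumption}

\subsection{Unified Gross Substitutes}

An ordered pair of prices $p,p'$ splits the goods into two sets,
\[
\Zl=\{z:p_z\le p'_z\}\qquad\text{and}\qquad \Zg=\{z:p_z>p'_z\}.
\]

\begin{definition}[{\bf Unified Gross Substitutes}]
We say that $\Q$ has \emph{unified gross substitutes} if for all $q\in\Q(p)$ and $q'\in\Q(p')$ one can find $q^\wedge\in\Q(p\wedge p')$ and $q^\vee\in\Q(p\vee p')$ with
\begin{align}
q^\wedge_z\ge q_z\ \text{ and }\ q^\vee_z\le q'_z&\qquad\text{for }z\in\Zl,\label{ugs1}\\
q^\wedge_z\ge q'_z\ \text{ and }\ q^\vee_z\le q_z&\qquad\text{for }z\in\Zg.\label{ugs2}
\end{align}
\end{definition}

\begin{property}{\bf One vector carries all four inequalities.}
Let the \emph{transfer vector} $\delta$ equal $0$ on $\Zl$ and $q'-q$ on $\Zg$. Then \eqref{ugs1}--\eqref{ugs2} read
\begin{equation}\label{ugs}
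q^\wedge\ge q+\delta\qquad\text{and}\qquad q^\vee\le q'-\delta.
\end{equation}
\end{property}

\subsection{Nonreversingness}

\begin{definition}[{\bf Nonreversing Correspondence}]
We say that $\Q$ is \emph{nonreversing} if $q\in\Q(p)$, $q'\in\Q(p')$, $q\le q'$ and $p\ge p'$ together imply $q\in\Q(p')$ and $q'\in\Q(p)$. A nonreversing correspondence with unified gross substitutes is an \emph{M0-correspondence}.
\end{definition}

For a convex function $f:\R^N\to\R$, the subdifferential $\partial f(p)$ consists of the vectors $q$ for which $p$ minimizes $x\mapsto f(x)-q^\top x$. It is never empty (Rockafellar \cite[Theorem 23.4]{Rock}).

\begin{property}\label{pty:nr}{\bf Subdifferentials are nonreversing.}
Let $q\in\partial f(p)$ and $q'\in\partial f(p')$, with $q\le q'$ and $p\ge p'$. Then
\[
q'^\top(p-p')\le f(p)-f(p')\le q^\top(p-p')\le q'^\top(p-p'),
\]
so equality holds throughout. Each of $f(x)-q^\top x$ and $f(x)-q'^\top x$ thus takes the same value at $p$ as at $p'$, giving $q\in\partial f(p')$ and $q'\in\partial f(p)$.\done
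\end{property}

\subsection{Inverse Isotonicity}

\begin{definition}[{\bf Totally Isotone Inverse}]\label{def:tii}
We say that $\Q$ has \emph{totally isotone inverse} if
\begin{equation}\label{tii}
q\in\Q(p\wedge p')\qquad\text{and}\qquad q'\in\Q(p\vee p')
\end{equation}
whenever $q\in\Q(p)$, $q'\in\Q(p')$ and, for some set of goods $B$, one has $p\le p'$ on $B$ and $q\le q'$ off $B$.
\end{definition}

\begin{theorem}[GSV, Theorem 1]\label{thm:inverse}
For a correspondence $\Q$ with unified gross substitutes, these statements are equivalent:

(i) $\Q$ is nonreversing;

(ii) $\Q$ has totally isotone inverse.
\end{theorem}

\paragraph{Proof} Assume (i). In Definition \ref{def:tii} the set $B$ is disjoint from $\Zg$, so $\delta\ge0$, and \eqref{ugs} gives $q\le q^\wedge$ and $q^\vee\le q'$. The corresponding prices are ordered the other way: $p\ge p\wedge p'$ and $p\vee p'\ge p'$. Nonreversingness, applied to these two pairs, gives \eqref{tii}. Conversely, (i) is the case $B=\emptyset$, $p\ge p'$ of (ii).\done

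\begin{corollary}\label{cor:lattice}
For an M0-correspondence, $\Q^{-1}(q)$ increases with $q$ in the strong set order, and each $\Q^{-1}(q)$ is a sublattice of $P$.
\end{corollary}

\paragraph{Proof} The first claim is \eqref{tii} with $B=\emptyset$. The second is its special case $q=q'$.\done

\section{Connections with Existing Proofs}\label{sec:connections}

\subsection{Galichon, Samuelson and Vernet's Arguments}

The proof of Theorem \ref{thm:inverse} invokes unified gross substitutes once and nonreversingness twice, as GSV's does. Only the bookkeeping has changed.

GSV derive their Theorem 3 from Lemmas 2, 3, 5, 6 and 7 of \cite[Appendix A.7]{GSV22}. We keep three ingredients of that proof: the vector that equals $q$ on $\Zl$ and $q'$ on $\Zg$, the two instances of submodularity in the proof of their Lemma 6, and the reflection that exchanges meets and joins. Our contribution is to subtract the linear function defined by that vector at the outset. The two instances of submodularity then say that $p\wedge p'$ is a constrained minimizer, and the proof can stop there. We need neither the dual description of the vectors lying below a subgradient (their Lemmas 2, 3 and 5) nor the two characterizations of submodularity (their Lemmas 6 and 7).

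\subsection{Topkis' and Ausubel and Milgrom's Arguments}

Taking the meet with a minimizer cannot raise the value of a submodular function. This is the basic step in Topkis \cite{Topkis}, and Section \ref{sec:profit} applies it to points that are minimizers in only some of the coordinates. Our converse adapts the classical argument that recovers submodularity by integrating a comparison of slopes. It is the reasoning behind Ausubel and Milgrom's \cite[Theorem 10]{AM} result for indivisible goods.

\subsection{Exchange Properties}

Galichon, Hsieh and Sylvestre \cite{GHS} characterize submodularity of a closed convex function by an exchange property of its conjugate. L\'eger and Sylvestre \cite{LS} carry this duality to Banach lattices. These results describe substitutability through the cost function. Our proof works only with the profit function and uses no conjugate duality.

\section{Application to Profit Maximization}\label{sec:profit}

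A competitive firm with convex cost $c$ earns the indirect profit $c^*(p)=\max_q\{p^\top q-c(q)\}$ at prices $p\in\R^N$, and its supply correspondence is $\partial c^*$. As in GSV, $c^*$ is a real-valued convex function on $\R^N$. Nothing else about it matters, so we call it $f$. It is \emph{submodular} if $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$ for all $x$ and $y$.

We use two textbook facts, neither of which involves submodularity. Appendix \ref{app:facts} proves each in a few lines.

\begin{itemize}
\item[(a)] \emph{The Kuhn--Tucker condition.} If $g:\R^N\to\R$ is convex and $g(x)\ge g(m)$ for all $x\ge m$ near $m$, then $\partial g(m)$ contains a vector $s\ge0$.

\item[(b)] \emph{Integration of slopes.} If $\varphi:\R\to\R$ is convex and $\sigma(t)\in\partial\varphi(t)$ for all $t\in[0,1]$, then $\varphi(1)-\varphi(0)=\int_0^1\sigma(t)\,dt$.
\end{itemize}

\begin{theorem}[GSV, Theorem 3]\label{thm:profit}
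For a convex function $f:\R^N\to\R$, these statements are equivalent:

(i) $f$ is submodular;

(ii) $\partial f$ has unified gross substitutes;

(iii) $\partial f$ is an M0-correspondence.
\end{theorem}

\paragraph{Proof} Property \ref{pty:nr} makes (ii) and (iii) equivalent. Given $p$ and $p'$, write $m=p\wedge p'$.

\medskip

\underline{(i) implies (ii)}: Take $q\in\partial f(p)$ and $q'\in\partial f(p')$, and consider the convex submodular function
\[
g(x)=f(x)-(q+\delta)^\top x.
\]
Since $q+\delta=q$ on $\Zl$, moving from $p$ in the coordinates $\Zl$ cannot lower $g$. Since $q+\delta=q'$ on $\Zg$, neither can moving from $p'$ in the coordinates $\Zg$.

Every $x$ near $m$ satisfies $x\le p$ on $\Zg$, so $x\vee p$ differs from $p$ only on $\Zl$. Also, $(x\wedge p)\vee p'$ differs from $p'$ only on $\Zg$. Submodularity therefore gives
\begin{equation}\label{trunc}
\begin{aligned}
g(x)-g(x\wedge p)&\ \ge\ g(x\vee p)-g(p)\ \ge\ 0,\\
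g(x\wedge p)-g(x\wedge m)&\ \ge\ g((x\wedge p)\vee p')-g(p')\ \ge\ 0.
\end{aligned}
\end{equation}
Hence $g(x)\ge g(m)$ for all $x\ge m$ near $m$. By (a) there is $s\ge0$ in $\partial g(m)$, and $q^\wedge=q+\delta+s\in\partial f(m)$ satisfies the first half of \eqref{ugs}.

Now apply this result to the convex submodular function $x\mapsto f(-x)$, with $(-p',-q')$ in the role of $(p,q)$ and $(-p,-q)$ in the role of $(p',q')$. The transfer vector is again $\delta$. We obtain $q^\vee\in\partial f(p\vee p')$ with $-q^\vee\ge-q'+\delta$, which is the second half.

\medskip

\underline{(ii) implies (i)}: Let $d=(p'-p)^+$, so that $m+d=p'$ and $p+d=p\vee p'$. For each $t\in[0,1]$ choose $u_t\in\partial f(p+td)$. We have $p+td\ge m+td$, with equality in every coordinate where $d$ is positive. Applying \eqref{ugs1} to these two prices, with any subgradient at the second, gives $v_t\in\partial f(m+td)$ such that $v_t\ge u_t$ in those coordinates. By (b), applied to $t\mapsto f(p+td)$ and $t\mapsto f(m+td)$,
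\[
f(p\vee p')-f(p)=\int_0^1u_t^\top d\;dt\ \le\ \int_0^1v_t^\top d\;dt=f(p')-f(p\wedge p').
\]
Thus $f$ is submodular.\done

\bigskip

The following remarks are not needed for the proof.

\begin{remark}[{\bf Kelso and Crawford's condition suffices}]
The proof that (ii) implies (i) uses only the following property: if $y\ge x$ and $u\in\partial f(y)$, then some $v\in\partial f(x)$ has $v_z\ge u_z$ wherever $x_z=y_z$. This is Kelso and Crawford's \cite{KC} substitutes condition, stated for supply. It is therefore equivalent to unified gross substitutes for subdifferentials of real-valued convex functions.
\end{remark}

\begin{remark}[{\bf The supply vectors can be chosen explicitly}]\label{rem:nearest}
When $f$ is submodular, one may take $q^\wedge$ to be the point of $\partial f(p\wedge p')$ nearest to $q+\delta$, and $q^\vee$ to be the point of $\partial f(p\vee p')$ nearest to $q'-\delta$, in the Euclidean norm. Appendix \ref{app:nearest} deduces this from \eqref{trunc}.
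\end{remark}

\begin{remark}[{\bf Finiteness cannot be dropped}]
Let $f(x)=-\sqrt{x_1\min\{x_2,x_3\}}$ on $\R^3_+$ and $f=+\infty$ elsewhere. This function is closed and convex. It is submodular because, on $\R^3_+$, the function $-f$ is a product of nonnegative, nondecreasing, supermodular functions. It has the subgradient $-\frac12(1,0,1)$ at $(0,1,0)$ and the subgradient $-\frac12(1,1,0)$ at $(0,0,1)$. It has none at the join $(0,1,1)$, since $f(t,1,1)=-\sqrt t$. Unified gross substitutes therefore fails.
\end{remark}

\section{Conclusion}

Both theorems turn on the vector $q+\delta$. Inverse isotonicity follows when this vector lies above $q$, because nonreversingness then applies. For a firm with submodular profits, the vector defines a minimization problem solved by $p\wedge p'$, and the Kuhn--Tucker multiplier of that problem is the slack in the substitutes inequality.

\appendix

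\section{Appendix}

\subsection{Proofs of Facts (a) and (b)}\label{app:facts}

\paragraph{Fact (a).} By convexity, $g(x)\ge g(m)$ holds for every $x\ge m$. The function $h(y)=\inf_{b\ge0}g(y+b)$ is real-valued, since $g(y+b)+g(2m-y)\ge2g(m+b/2)\ge2g(m)$. It is convex and nondecreasing, so it has a subgradient $s$ at $m$, and $s\ge0$. Since $h\le g$ with equality at $m$, we have $s\in\partial g(m)$.\done

\paragraph{Fact (b).} For $0\le a<b\le1$ we have $\sigma(a)(b-a)\le\varphi(b)-\varphi(a)\le\sigma(b)(b-a)$. Thus $\sigma$ is nondecreasing, hence Riemann integrable, and $\varphi(1)-\varphi(0)$ lies between its left and right Riemann sums for every partition of $[0,1]$.\done

\subsection{Proof of Remark \ref{rem:nearest}}\label{app:nearest}

The idea comes from the theory of gradient flows, in which a closed convex set is invariant when projecting onto it does not raise the function (Brezis \cite[Chapter IV]{Brezis}). Here the projection is $x\mapsto x\wedge m$.

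The set $\partial g(m)$ is compact and convex, and the directional derivative of $g$ at $m$ in a direction $b$ is $\max_{w\in\partial g(m)}w^\top b$ (Rockafellar \cite[Theorem 23.4]{Rock}). Let $s$ be the element of $\partial g(m)$ of least norm, so that $w^\top s\ge\|s\|^2$ for all $w\in\partial g(m)$, with equality at $w=s$. For $x=m-\varepsilon s$ with $\varepsilon>0$ we have $x\wedge m=m-\varepsilon s^+$. As $\varepsilon\downarrow0$, \eqref{trunc} and the subgradient inequality give
\[
-\varepsilon\|s\|^2+o(\varepsilon)=g(m-\varepsilon s)-g(m)\ge g(m-\varepsilon s^+)-g(m)\ge-\varepsilon\|s^+\|^2.
\]
Hence $\|s\|\le\|s^+\|$, which forces $s\ge0$. The vector $q^\wedge=q+\delta+s$ is the point of $\partial f(m)$ nearest to $q+\delta$. The reflection used in the proof of Theorem \ref{thm:profit} gives the claim for $q^\vee$.\done

\end{document}
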